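\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Quat}{\mathbf{Q}}

\title{An exact Tur\'an theorem for Dowling geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact maximum size of an $M(K_t)$-free submatroid of the Dowling geometry $Q_n(\Gamma)$ for every rank $n$, every nontrivial finite group $\Gamma$, and every $t\ge4$, except when $t=4$ and $4$ divides $|\Gamma|$. In the exceptional case we find the Tur\'an density for several families of groups, including all cyclic and dihedral groups. In particular, it is $8/13$ for $\Z_4$ and $7/12$ for $\Z_2\times\Z_2$.
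\end{abstract}

\section{Introduction}

Let $T_{n,r}$ be the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible, and let $|T_{n,r}|$ be its number of edges. Tur\'an~\cite{Turan} proved that, for every $n$, this is the unique largest $K_{r+1}$-free graph on $n$ vertices.

Campbell, Kim, and van der Pol~\cite{CKP} posed the corresponding problem for the Dowling geometry $Q_n(\Gamma)$ over a finite group $\Gamma$; the trivial group gives Tur\'an's problem. Let $\ex(Q_n(\Gamma),N)$ be the largest size of a submatroid of $Q_n(\Gamma)$ with no restriction isomorphic to $N$, and let
\[
 \pi(\Gamma,N)=\lim_{n\to\infty}\frac{\ex(Q_n(\Gamma),N)}{|\Gamma|\binom n2}.
\]
Their Tur\'an theorem~\cite[Theorem~1.2]{CKP} states that $\pi(\Gamma,M(K_t))=\frac{t-2}{t-1}$ for $t\ge5$. They also found the extremal number for $t=3$. For $\Gamma=\Z_2$ they found it exactly when $t=4$, and up to an error $O(t^3)$ when $t\ge5$. We know of no later improvement.

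In this paper, we replace the density by an exact formula, valid in every rank. Let $T_{n,r}^\Gamma$ be the gain graph that has all $|\Gamma|$ possible edges in place of each edge of $T_{n,r}$.

\begin{theorem}[Exact Tur\'an theorem for Dowling geometries]\label{thm:main}
Let $\Gamma$ have order $m\ge2$. Let $t\ge5$, or let $t=4$ and $m$ be odd or equal to $2$. Put $r=t-1$, and write $n\ge1$ as $n=jr+q$ with $0\le q<r$. Then
\[
 \ex(Q_n(\Gamma),M(K_t))=\max\bigl\{m|T_{n,r}|+\varepsilon,\ m|T_{n,r-1}|+n\bigr\},
\]
where
\[
 \varepsilon=\begin{cases}
 j\lfloor\frac{r-1}2\rfloor+\min\{q,\lfloor\frac{r-1}2\rfloor\}&\text{if }m=2,\\[2pt]
 \min\{q,\ r-q,\ \lfloor\frac{r-1}3\rfloor\}&\text{if }m=3,\\[2pt]
 0&\text{if }m\ge4.
 \end{cases}
\]
If $m\ge4$, every extremal matroid is the frame matroid of $T_{n,r}^\Gamma$, or of $T_{n,r-1}^\Gamma$ with a loop at each vertex.
\end{theorem}

This answers the question at the end of~\cite[Section~6]{CKP}. For $m=2$, $t\ge5$, and $r\mid n$, the construction given there attains the first term of the maximum. It is therefore optimal for $n\ge r(r-1)$, but not for $n=r$.

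For $t=4$, we also obtain an exact formula for the other groups of twice odd order.

\begin{theorem}\label{thm:twiceodd}
If $\Gamma$ has order $m\equiv2\pmod4$ with $m\ge6$, then for all $n\ge1$,
\[
 \ex(Q_n(\Gamma),M(K_4))=\max\left\{\frac m2\left\lfloor\frac{2n^2-n}3\right\rfloor,\ m\left\lfloor\frac{n^2}4\right\rfloor+n\right\}.
\]
\end{theorem}

This leaves $t=4$ with $|\Gamma|$ divisible by $4$, where even the density was not known for any group; see~\cite[Problem~1.6]{CKP}. Write $\pi(\Gamma)=\pi(\Gamma,M(K_4))$. The bounds in~\cite[Theorem~1.5]{CKP} are $\frac8{13}\le\pi(\Z_4)\le\frac23$ and $\frac47\le\pi(\Z_2^2)\le\frac7{12}$. The next two theorems show that the lower bound is sharp for $\Z_4$ and the upper bound is sharp for $\Z_2^2$.

\begin{theorem}\label{thm:cyclic}
Suppose that $\Gamma$ has a cyclic Sylow $2$-subgroup of order $2^a$, and let $N$ be the least of the numbers $2,8,32,128,\dots$ with $N\ge2^a$. Then
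\[
 \pi(\Gamma)=\frac{3N}{5N-1}.
\]
\end{theorem}

Let $O(\Gamma)$ be the largest normal subgroup of $\Gamma$ of odd order, and let $\Quat$ be the quaternion group of order~$8$.

\begin{theorem}\label{thm:noncyclic}
Suppose that the Sylow $2$-subgroups of $\Gamma$ are not cyclic.
\begin{enumerate}[(i)]
\item $\pi(\Gamma)\le\frac{16}{27}$, with equality if $\Gamma/O(\Gamma)\cong\Quat$.
\item If $\Gamma/O(\Gamma)\cong\Z_2^2$, then $\pi(\Gamma)=\frac7{12}$.
\item If $\Gamma$ contains $\Z_2^2$ and $\Gamma/O(\Gamma)\not\cong\Z_2^2$, then $\pi(\Gamma)\le\frac47$. Equality holds if, in addition, $\Gamma$ has a subgroup of index $2$ with cyclic Sylow $2$-subgroups.
\end{enumerate}
\end{theorem}

The general bound $\pi(\Gamma)\ge|\Gamma|/(2|\Gamma|-1)$ of~\cite[Lemma~5.5]{CKP} is thus not sharp for $\Z_2^2$. It is sharp for large elementary abelian $2$-groups.

\begin{theorem}\label{thm:rank}
For all sufficiently large $k$, we have $\pi(\Z_2^k)=2^k/(2^{k+1}-1)$.
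\end{theorem}

We do not determine $\pi(\Gamma)$ for every group. The smallest open case is the following.

\begin{problem}
Is $\pi(\Z_2^3)=\frac8{15}$?
\end{problem}

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} describes the copies of $M(K_t)$ in a Dowling geometry. Theorems~\ref{thm:main} and~\ref{thm:twiceodd} are proved in Section~\ref{sec:exact}. Section~\ref{sec:density} expresses $\pi(\Gamma)$ in terms of graphs with a group action. We use this to prove Theorems~\ref{thm:cyclic} and~\ref{thm:noncyclic} in Section~\ref{sec:four}, and Theorem~\ref{thm:rank} in Section~\ref{sec:rank}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gain graphs and Dowling geometries}

Our terminology follows~\cite{CKP,Oxley}, and $m=|\Gamma|$ throughout. The gain graph $K_n^\Gamma$ has a loop at each of its $n$ vertices and one edge of each gain between any two vertices. Reversing an edge inverts its gain. The Dowling geometry is the frame matroid $Q_n(\Gamma)=\FM(K_n^\Gamma)$, so its submatroids correspond to subgraphs $G\subseteq K_n^\Gamma$.

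We use the following standard facts. The elements supported on $k$ given vertices form a flat of rank $k$. A connected subgraph on $k$ vertices has rank $k-1$ if it is balanced, and rank $k$ otherwise. A three-element circuit is either a balanced triangle or is supported on two vertices.

For distinct vertices $u,v$ of $G$, let $L(u,v)$ be the set of gains of the edges from $u$ to $v$. A \emph{clique} on a vertex set $U$ is a map $c\colon U\to\Gamma$ with $c(u)^{-1}c(v)\in L(u,v)$ for all distinct $u,v\in U$. Such a map exists precisely when $G$ has a balanced complete subgraph on $U$.

\subsection{Gain-graphic representations of \texorpdfstring{$M(K_t)$}{M(Kt)}}

The next lemma extends~\cite[Lemma~2.2]{CKP} from $\Z_2$ to all groups. Frame representations of arbitrary graphic matroids are described in~\cite{CDFP}; we give a direct proof of the case we need.

\begin{lemma}\label{lem:rep}
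Let $t\ge4$ and $G\subseteq K_n^\Gamma$. Then $\FM(G)$ has an $M(K_t)$-restriction if and only if one of the following holds.
\begin{enumerate}[(a)]
\item $G$ has a clique on $t$ vertices.
\item $G$ has a clique on $t-1$ looped vertices.
\item Some clique on $t-2$ vertices extends in two ways to a further vertex that is looped.
\item $t=4$ and, for some involution $s$, after switching there are three vertices any two of which are joined by edges of gains $1$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The four configurations have the same balanced cycles as the four representations of $M(K_t)$ in~\cite[Section~2.3]{CKP}, so each gives an $M(K_t)$-restriction.

Conversely, let $H\subseteq G$ be a connected subgraph representing $M(K_t)$, and name its elements by the edges of $K_t$. If $H$ is balanced, it is a simple graph with $t$ vertices and $\binom t2$ edges, and (a) holds. So assume that $H$ is unbalanced and has $t-1$ vertices.

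Suppose that $ab$ is a loop at $v$. For $c\ne a,b$, the circuit $\{ab,ac,bc\}$ is supported on a pair $\{v,w_c\}$. Comparing ranks shows that the $w_c$ are distinct and that $cd$ joins $w_c$ to $w_d$. Hence either $ac$ and $ad$ are both loops, or $\{ac,ad,cd\}$ is a balanced triangle. The same holds with $b$ in place of $a$. If $H$ has a second loop, this gives (b). Otherwise it gives (c).

Now suppose that $H$ has no loops. If $ab$ and $ac$ both join $u$ to $v$, then so does $bc$. For a fourth vertex $d$ of $K_t$, any two of $da,db,dc$ then form a balanced triangle with an edge from $u$ to $v$. So exactly one of any two of them meets $u$, which is impossible. Thus adjacent edges of $K_t$ are never parallel in $H$, and every triangle of $K_t$ is a balanced triangle of $H$.

The $t-1$ edges at a vertex of $K_t$ are pairwise adjacent in $H$, and $H$ has too few vertices for them to form a star. So they form a triangle, $t=4$, and $H$ is a triangle with each edge doubled. Switch so that one balanced triangle has all gains $1$. The remaining gains $x,y,z$, read cyclically, satisfy $xy=yz=zx=1$. They are therefore all equal to one involution, and (d) holds.
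\end{proof}

\section{Extremal numbers of cliques}\label{sec:exact}

\subsection{Colouring the missing edges}

Let $m\ge2$. A \emph{marked graph} is a loopless spanning subgraph $M$ of $K_n^\Gamma$ in which some vertices are marked. Put $\ell(v)=1$ if $v$ is marked and $\ell(v)=0$ otherwise. A \emph{colouring} of $U\subseteq V(M)$ is a map $c\colon U\to\Gamma$ such that, for $u,v\in U$, no edge from $u$ to $v$ has gain $c(u)^{-1}c(v)$. Thus each edge from a coloured vertex to an uncoloured vertex $v$ forbids exactly one colour at $v$. This is group colouring in the sense of~\cite{JLPT}. The last part of the proof of Lemma~\ref{lem:potential} is an argument of Brooks type; compare~\cite{BKP}.

Let $\alpha=\alpha(M)$ be the largest size of a colourable set, and let $\lambda=\lambda(M)$ be the largest number of marked vertices in a colourable set of size $\alpha$. Call $M$ \emph{rigid} if no colouring of $\alpha-1$ vertices extends in two ways to a further vertex that is marked. Call $v$ \emph{removable} if $\alpha(M-v)=\alpha(M)$.

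A removable vertex has degree at least $m$. If $M$ is rigid, then a marked vertex of a largest colourable set has at least $m-1$ edges into that set, so every marked vertex has degree at least $m-1$. Deleting a removable vertex preserves rigidity and does not increase $\lambda$.

For an integer $j\ge0$, define
\[
 \Phi_j(M)=|E(M)|-\sum_v\ell(v)-m\left(jn-\binom{j+1}2\alpha\right).
\]
Then
\begin{align}
 \Phi_j(M)&=\Phi_j(M-v)+\deg(v)-\ell(v)-mj&&\text{if $v$ is removable},\label{eq:delete}\\
 \Phi_j(M)&=\Phi_{j-1}(M)+m(j\alpha-n)&&\text{if }j\ge1.\label{eq:shift}
\end{align}
A \emph{cluster} is a component with no marked vertex in which any two vertices are joined by $m$ edges.

\begin{lemma}\label{lem:potential}
If $M$ is rigid and $j\ge0$, then
\[
 \Phi_j(M)\ge\begin{cases}
 -(j+1)\lfloor\lambda/2\rfloor&\text{if }m=2,\\
 -\lambda/3&\text{if }m=3,\\
 0&\text{if }m\ge4.
 \end{cases}
\]
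If $m\ge4$ and equality holds, then every component is a cluster on $j$ or $j+1$ vertices.
\end{lemma}

\begin{proof}
We use induction on $n+j$. The components of $M$ are rigid, and $\alpha$, $\lambda$, and $\Phi_j$ are additive over components. So we may assume that $M$ is connected.

\emph{Case I: some removable $v$ has $\deg(v)-\ell(v)\ge mj$.}
The bound follows from~\eqref{eq:delete}. Suppose that $m\ge4$ and equality holds. Then $\deg(v)=mj+\ell(v)$, and $M-v$ consists of $\alpha$ clusters on $j$ or $j+1$ vertices. We cannot colour $v$ together with one vertex from each cluster, so $v$ has $m$ edges to every vertex of some cluster. That cluster has $j$ vertices, and $v$ has $\ell(v)$ further edges. Colouring one vertex in each other cluster leaves at least $m-1$ colours for $v$. Hence $v$ is unmarked, and $M$ is a cluster on $j+1$ vertices.

From now on, assume that every removable $v$ has $\deg(v)\le mj-1+\ell(v)$.

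\emph{Case II: $j=0$.}
No vertex is removable, so $n=\alpha$ and exactly $\lambda$ vertices are marked. Thus $\Phi_0(M)\ge\lceil(m-1)\lambda/2\rceil-\lambda$, which gives the bound. For $m\ge4$, equality forces $\lambda=0$ and $E(M)=\emptyset$.

\emph{Case III: $j\ge1$ and $n\le j\alpha$.}
Apply~\eqref{eq:shift} and induction. For $m\ge4$, equality forces $n=j\alpha$, with $\alpha$ clusters of size at most $j$, and hence of size exactly $j$.

\emph{Case IV: $j\ge1$ and $n>j\alpha$.}
Choose colourings $c_1,\dots,c_j$ of disjoint sets, the first of size $\alpha$, that cover as many vertices as possible. Some vertex $v$ is uncovered, and it is removable. For each of the $mj$ pairs $(i,g)$, some edge forbids the colour $g$ at $v$ in $c_i$. By our degree assumption, $v$ is marked, $\deg(v)=mj$, all neighbours of $v$ are covered, and each pair $(i,g)$ is forbidden by exactly one edge.

We can therefore uncolour any neighbour of $v$ and add $v$ to the colouring that contained it. The new family is again optimal. As $M$ is connected, repeating this move shows that every vertex is marked and has degree $mj$. Only one vertex is uncovered, since otherwise such moves would make two uncovered vertices adjacent. Hence $n=j\alpha+1$.

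Let $U$ be a largest colourable set. Each vertex outside $U$ has at least $m$ edges into $U$, and each vertex of $U$ has at most $mj-m+1$ edges leaving $U$. So $m(n-\alpha)\le\alpha(mj-m+1)$, which gives $\lambda=\alpha\ge m$. Finally,
\[
 \Phi_j(M)=j\alpha\left(\frac m2-1\right)-\frac{mj}2-1\ge\frac{jm(m-3)}2-1.
\]
The right side is $-(j+1)$ for $m=2$, is $-1$ for $m=3$, and is positive for $m\ge4$.
\end{proof}

For groups of order $3$ we need a second inequality.

\begin{lemma}\label{lem:three}
If $m=3$, $M$ is rigid, and $j\ge0$, then $\Phi_j(M)\ge n-(j+1)\alpha$.
\end{lemma}

\begin{proof}
By~\eqref{eq:delete} and induction on $n$, we may assume that $\deg(v)\le3j+\ell(v)$ for every removable $v$. If $j=0$, then $n=\alpha$, and $\Phi_0(M)\ge0$ because marked vertices have degree at least $2$. So let $j\ge1$.

Fix a colouring $c$ of a set $U$ of size $\alpha$ with $\lambda$ marked vertices. Let $Z\subseteq U$ be the set of non-removable vertices. Each of the $3(n-\alpha)$ pairs $(v,g)$ with $v\notin U$ and $g\in\Gamma$ is forbidden by an edge into $U$. A vertex $u\in U\setminus Z$ has at least $2\ell(u)$ edges inside $U$, so it forbids at most $3j-\ell(u)$ pairs.

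Let $S$ be the set of pairs forbidden by no vertex of $U\setminus Z$. Each pair in $S$ is forbidden by at least two vertices of $Z$, since otherwise an exchange would make a vertex of $Z$ removable. So if $v$ occurs in $i\ge1$ pairs of $S$, it has at least $3+i$ edges into $U$ and at most $3j-2-i$ other edges. Giving $v$ the colour $g$ thus rules out at most $3j-2$ pairs of $S$, counting $(v,g)$ itself. We can therefore greedily extend $c|_{U\setminus Z}$ to at least $|S|/(3j-2)$ further vertices, and so $|S|\le(3j-2)|Z|$.

In total, $3(n-\alpha)\le3j\alpha-\lambda$. Hence $n-(j+1)\alpha\le-\lambda/3\le\Phi_j(M)$ by Lemma~\ref{lem:potential}.
\end{proof}

\subsection{The exact formula: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the lower bound. By Lemma~\ref{lem:rep}, both $T_{n,r}^\Gamma$ and $T_{n,r-1}^\Gamma$ with all loops give $M(K_t)$-free matroids, except that the former may contain (d) when $t=4$ and $m=2$. If $n<r$, the latter is all of $K_n^\Gamma$ and $\varepsilon\le n$, so the theorem holds. Assume that $j\ge1$.

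For $m\in\{2,3\}$, we adapt the construction in~\cite[Theorem~6.3]{CKP}. Choose disjoint groups of $m$ parts of $T_{n,r}^\Gamma$, leaving at least one part unused. For each group, with union $B$, replace the edges inside $B$ by all edges of gain different from $1$, and add all loops on $B$.

A clique takes distinct values on each $B$ and has at most one vertex in each unused part. So it has at most $r$ vertices. If it has $r$, then it contains an unlooped vertex and takes all $m$ values on each $B$. This excludes (a), (b), and (c). For $t=4$ and $m=2$ we use one group, and then (d) is excluded as well.

If a group contains $x$ parts of size $j+1$, the change adds
\[
 m\left(m\binom j2+xj\right)-\binom{mj+x}2+(mj+x)=(3-m)j+\frac{x(3-x)}2
\]
elements. For $m=2$, take $\lfloor(r-1)/2\rfloor$ groups, as many as possible with $x\ge1$. For $m=3$, take $\varepsilon$ groups, each with $x\in\{1,2\}$. In both cases the total gain is $\varepsilon$.

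For the upper bound, let $\FM(G)$ be $M(K_t)$-free. Let $M$ consist of the non-loop edges of $K_n^\Gamma$ missing from $G$, and mark the looped vertices of $G$. The colourings of $M$ are the cliques of $G$, so $\alpha\le r$ by (a). We use the identity
\[
 \binom n2-|T_{n,\alpha}|=in-\binom{i+1}2\alpha,\qquad\text{where } i=\lfloor n/\alpha\rfloor.
\]

Suppose that $\alpha\le r-1$. With its marks erased, $M$ is rigid and has $\lambda=0$. By Lemma~\ref{lem:potential}, $G$ has at most $m|T_{n,\alpha}|$ non-loop edges. Hence $|E(G)|\le m|T_{n,r-1}|+n$. For $m\ge4$, equality forces $G$ to be $T_{n,r-1}^\Gamma$ with all loops.

Now suppose that $\alpha=r$. Then $M$ is rigid by (c), we have $\lambda\le r-1$ by (b), and
\[
 |E(G)|=m|T_{n,r}|-\Phi_j(M).
\]
For $m\ge4$, Lemma~\ref{lem:potential} completes the proof, including the case of equality. For $m=2$ it gives $-\Phi_j(M)\le(j+1)\lfloor(r-1)/2\rfloor$. For $m=3$, Lemmas~\ref{lem:potential} and~\ref{lem:three} give $-\Phi_j(M)\le\min\{r-q,\lfloor(r-1)/3\rfloor\}$.

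It remains to prove the bounds involving $q$. A marked graph with more than $j\alpha$ vertices has a removable vertex of degree at least $mj$, namely an uncovered vertex of a family of colourings chosen as in Case~IV. Delete $q$ such vertices in turn to obtain a rigid $M'$ with $jr$ vertices. By~\eqref{eq:delete} and~\eqref{eq:shift},
\[
 -\Phi_j(M)\le q-\Phi_j(M')=q-\Phi_{j-1}(M').
\]
This is at most $q+j\lfloor(r-1)/2\rfloor$ for $m=2$, by Lemma~\ref{lem:potential}. It is at most $q$ for $m=3$, by Lemma~\ref{lem:three}.
\end{proof}

\subsection{Groups of twice odd order: Proof of Theorem~\ref{thm:twiceodd}}

\begin{proof}[Proof of Theorem~\ref{thm:twiceodd}]
Put $f(n)=\lfloor(2n^2-n)/3\rfloor$. The group $\Gamma$ has a subgroup $H$ of index $2$, which has odd order. Let $a$ be the integer nearest to $2n/3$. Join $a$ vertices pairwise by all gains in $\Gamma\setminus H$, and join them to the other $n-a$ vertices by all gains. The first $a$ vertices carry no balanced triangle and no two parallel edges whose gains differ by an involution. So the matroid is $M(K_4)$-free, and it has $\frac m2\binom a2+ma(n-a)=\frac m2f(n)$ elements. The second term of the maximum is attained by $T_{n,2}^\Gamma$ with all loops.

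Now let $\FM(G)$ be $M(K_4)$-free. If $G$ has no balanced triangle, then Lemma~\ref{lem:potential} shows as before that it has at most $m\lfloor n^2/4\rfloor\le\frac m2f(n)$ non-loop edges. It therefore suffices to prove, by induction, that $|E(G)|\le\frac m2f(n)$ whenever $G$ has no loops or has a balanced triangle. We may assume that $G$ has a balanced triangle, with vertex set $U$.

By (c), a looped vertex misses at least $m-1$ edges to any two other vertices in $U$. So a looped vertex outside $U$ misses at least $3(m-1)/2\ge m+1$ edges to $U$. By (a), every vertex outside $U$ misses at least $m$. Thus each outside vertex contributes at most $2m$ elements, counting its loop and its edges to $U$.

Fix an involution $s$ and a uniformly random map $c\colon U\to\Gamma$. By (d), at most five of the six edges with gains $c(u)^{-1}c(v)$ and $c(u)^{-1}sc(v)$ are present. So $U$ misses at least $m/2$ non-loop edges. If $U$ has $k\ge1$ loops, it misses at least $\max\{m-1,k(m-1)/2\}\ge m/2+k$ of them. Hence $U$ supports at most $5m/2$ elements. Applying induction to $G-U$ without its loops gives
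\[
 |E(G)|\le\tfrac m2f(n-3)+2m(n-3)+\tfrac{5m}2=\tfrac m2f(n).\qedhere
\]
\end{proof}

\section{Tur\'an density of \texorpdfstring{$M(K_4)$}{M(K4)}}\label{sec:density}

\subsection{Graphs with a group action}

A \emph{$\Gamma$-graph} is a finite simple graph $X$ on which $\Gamma$ acts by automorphisms. Write $\rho(S)=|S|/|V(X)|$ for $S\subseteq V(X)$, and put $\delta(X)=\min_x\rho(N(x))$. For an involution $s$, an edge $xy$ is \emph{$s$-doubled} if $x$ is also adjacent to $sy$; this condition is symmetric in $x$ and $y$. An edge is \emph{doubled} if it is $s$-doubled for some $s$.

Call $X$ \emph{admissible} if it has no $K_4$ and, for each involution $s$, no triangle of $s$-doubled edges. Call $X$ \emph{thin} if it has no triangle and no doubled edge. Let $\tau(\Gamma)$ be the supremum of $\delta(X)$ over thin $\Gamma$-graphs.

The \emph{cover} of a loopless gain graph $G$ is the usual derived graph on $V(G)\times\Gamma$. In it, $(u,g)$ and $(v,h)$ are adjacent when $u\ne v$ and $g^{-1}h\in L(u,v)$. Left multiplication makes it a $\Gamma$-graph with a free action and independent orbits. By Lemma~\ref{lem:rep}, $\FM(G)$ is $M(K_4)$-free if and only if the cover is admissible.

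In the next lemma, the subgroup inequality is due to~\cite[Theorem~5.1]{CKP}, and (iii) abstracts the constructions in~\cite[Section~5]{CKP}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item $\pi(\Gamma)$ is the supremum of $\delta(X)$ over admissible $\Gamma$-graphs, and also over admissible covers.
\item $\pi(\Gamma/O(\Gamma))\le\pi(\Gamma)\le\pi(\Gamma')$ for every subgroup $\Gamma'\le\Gamma$.
\item $\pi(\Gamma)\ge1/(2-\tau(\Gamma))$.
\item If deleting an invariant independent set from a $\Gamma$-graph $X$ leaves a nonempty thin graph, then $\delta(X)\le1/(2-\tau(\Gamma))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given an admissible $X$, let $x_1,\dots,x_n$ list each of its vertices equally often, and put $L(u,v)=\{g:gx_v\in N(x_u)\}$. This gain graph has at least $\delta(X)m\binom n2-O(n)$ edges. Its cover is admissible, because $(v,g)\mapsto gx_v$ is an equivariant homomorphism to $X$. So $\pi(\Gamma)\ge\delta(X)$.

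Conversely, let $0<d<\pi(\Gamma)$. Take a large extremal gain graph, discard its loops, and repeatedly delete a vertex of degree at most $dm$ times the current order. At most $dm\binom{n+1}2$ edges are deleted in this way. So a nonempty graph remains, and its cover has $\delta>d$.

(ii) Admissibility is preserved by restricting the action to a subgroup, and by pulling it back along a homomorphism whose kernel has odd order.

(iii) Take a thin graph of order $p$ and minimum degree $d$, and join it completely to $p-d$ independent vertices fixed by $\Gamma$. The result is admissible and has $\delta=p/(2p-d)$.

(iv) Let the thin part have measure $a$; the claim is trivial if $a=1$. Otherwise $\delta(X)\le a$ and $\delta(X)\le1-a+\tau(\Gamma)a$. Eliminating $a$ gives the bound.
\end{proof}

\subsection{Thin graphs}

Call $L\subseteq\Gamma$ \emph{separated} if $LL^{-1}$ contains no involution. Let $\beta(\Gamma)$ be the maximum of $|L|/m$ over separated sets.

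\begin{lemma}\label{lem:separated}
We have $\beta(\Gamma)/2\le\tau(\Gamma)\le\beta(\Gamma)$. If $L$ is separated and $LL\cap L=\emptyset$, then $\tau(\Gamma)\ge|L|/m$.
\end{lemma}

\begin{proof}
Let $L$ be separated. On $\Gamma\times[p]$, join $(g,i)$ to $(h,j)$ when $i<j$ and $g^{-1}h\in L$. This graph has no doubled edge, and $\delta=(1-1/p)|L|/m$. It has no triangle if $p=2$ or $LL\cap L=\emptyset$. This gives both lower bounds.

If $X$ is thin, then $\{g:gy\in N(x)\}$ is separated for all vertices $x,y$. Averaging over $y$ gives $\rho(N(x))\le\beta(\Gamma)$.
\end{proof}

We use Kneser's theorem~\cite{Kneser}: if $S,T$ are nonempty subsets of a finite abelian group and $H$ is the stabilizer of $S+T$, then $|S+T|\ge|S+H|+|T+H|-|H|$.

\begin{proposition}\label{prop:tau}
For $a\ge1$ and $N$ as in Theorem~\ref{thm:cyclic}, we have $\tau(\Z_{2^a})=\frac{N+1}{3N}$. Moreover, $\tau(\Quat)=\frac5{16}$.
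\end{proposition}

\begin{proof}
The middle third $\{x:N/3<x<2N/3\}$ of $\Z_N$, which is the connection set of an Andr\'asfai graph, is sum-free and separated. It has $(N+1)/3$ elements. Applying Lemma~\ref{lem:separated} and restricting the action to $\Z_{2^a}$ gives the first lower bound. For $\Quat$, take two copies of the group. Join $g$ to $-g$ within each copy, and join $g$ in the first to $h$ in the second when $g^{-1}h\in\{1,i,j,k\}$. This graph is thin and $5$-regular.

For the upper bounds, let $S,T,R$ be nonempty separated sets with $1\notin STR$. We claim that the two smallest of their sizes have sum at most $b$, where $b=\lfloor2(m+1)/3\rfloor$ for $\Z_{2^a}$ and $b=5$ for $\Quat$.

In the cyclic case, write the group additively and let $H$ be the stabilizer of $S+T$. Since $S+T$ misses $-R+H$, Kneser's theorem gives
\[
 |S+H|+|T+H|+|R+H|\le m+|H|.
\]
If $H$ is nontrivial, it contains the involution, so the left side is at least $2(|S|+|T|+|R|)$. Whether or not $H$ is trivial, we obtain $|S|+|T|+|R|\le m+1$, and the claim follows.

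In $\Quat$, all three sizes are at most $4$. If the claim fails, then after a cyclic shift either $|S|=|R|=4$ and $|T|\ge2$, or all three sizes are at least $3$. In the first case $St=\Quat\setminus R^{-1}$ for every $t\in T$. So the right stabilizer of $S$ is nontrivial and contains $-1$, a contradiction.

In the second case, pass to three-element subsets and translate $S$ on the left and $T$ on the right. We may then write $S=\{s_1,s_2,s_3\}$ and $T=\{e_1s_1,e_2s_2,e_3s_3\}$, where the $s_i$ anticommute and $e_i=\pm1$. Now $ST$ contains each $-e_i$, and contains $e_js_is_j$ and $-e_is_is_j$ for $i<j$. These give seven elements if the signs all agree, and six otherwise. Hence $|R|\le2$, a contradiction. This proves the claim.

Let $G$ be a loopless gain graph with thin cover. As in Motzkin and Straus~\cite{MS}, maximize $\sum_{u\ne v}|L(u,v)|p_up_v$ over probability vectors $p$, and choose a maximizer of minimal support. Call the maximum $W$. Any two vertices of the support are adjacent, since otherwise all weight could be moved from one to the other. Each vertex $u$ of the support has $\sum_z|L(u,z)|p_z=W$, where $L(u,u)=\emptyset$.

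If $W>0$, choose $u,v$ in the support with $|L(u,v)|$ largest. Then $|L(u,z)|+|L(v,z)|\le b$ throughout the support, by the claim and because $|L(u,v)|\le m/2\le b$. Hence $W\le b/2$, and $|E(G)|\le bn^2/4$. The construction in Lemma~\ref{lem:basic}(i) preserves thinness, so $\tau(\Gamma)\le b/(2m)$. This equals the stated value in each case.
\end{proof}

\section{Groups with a subgroup of order four}\label{sec:four}

\subsection{Fibres and cherries}

Throughout this section, $X$ is an admissible cover, $P\le\Gamma$ has order $4$, and $D=4\delta(X)$. We call the $P$-orbits \emph{fibres}, and identify a set of fibres with its union. Two fibres $u,v$ span a regular bipartite graph, whose degree we denote by $\mu(uv)$; also $\mu(uu)=0$. When $z$ is a variable fibre, we abbreviate $\mu(uz)$ to $\mu_u$. We repeatedly use that \emph{the average of $\mu_u$ over all $z$ is at least $D$}.

A pair $uv$ is \emph{adjacent} if $\mu(uv)\ge1$, \emph{heavy} if $\mu(uv)\ge3$, and \emph{full} if $\mu(uv)=4$. For an involution $s\in P$, it is \emph{$s$-doubled} if it contains an $s$-doubled edge. In that case every vertex of $u\cup v$ lies on such an edge, since $P$ is abelian. A heavy pair is $s$-doubled for every involution $s\in P$.

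\begin{lemma}\label{lem:facts}
The following hold for fibres $u,v,w,z$.
\begin{enumerate}[(F1)]
\item If $u,v,w$ are pairwise adjacent and $\mu(uv)+\mu(uw)\ge5$, then they span a triangle.
\item If $u,v,w$ span a triangle, then $\mu(uz)+\mu(vz)+\mu(wz)\le8$.
\item If $uv$ and $wz$ are adjacent pairs, then $\mu(uw)+\mu(uz)+\mu(vw)+\mu(vz)\le12$.
\item If $uv$ is full, then $uz$ and $vz$ are not both $s$-doubled for the same $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (F1), the ends of an edge between $v$ and $w$ have a common neighbour in $u$. If (F2) fails, the triangle has a common neighbour in $z$. If (F3) fails, a fixed edge between $u$ and $v$ forms a $K_4$ with one of the four $P$-translates of an edge between $w$ and $z$. If (F4) fails, there is a triangle of $s$-doubled edges.
\end{proof}

A \emph{cherry} with \emph{apex} $u$ and \emph{base} $vw$ consists of heavy pairs $uv,uw$ with $\mu(vw)=2$. Given a pair $vw$, write $\sigma=\mu_v+\mu_w$. Let $C$ be the set of fibres that are heavy to more than half of all fibres. Let $A$ be its complement, and put $\kappa=\rho(C)$. Both sets are invariant under the normalizer of $P$.

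Call $X$ \emph{split} if no three fibres are pairwise heavy, every heavy pair has an end in $C$, and the apex of every cherry is in $C$.

\begin{lemma}\label{lem:split}
If $X$ is split and $D>2$, then $\mu\le2$ within $A$, $\mu\le1$ within $C$, and $0<\kappa<\frac12$.
\end{lemma}

\begin{proof}
The first assertion is immediate. Since $D>2$, there is a heavy pair, so $C\ne\emptyset$. Any two fibres of $C$ have a common heavy neighbour, so they do not form a heavy pair. Thus all heavy neighbours of a fibre in $C$ lie in $A$, and $\kappa<\frac12$. A pair in $C$ with $\mu=2$ would be the base of a cherry with apex in $A$.
\end{proof}

\subsection{The subgroup \texorpdfstring{$\Z_2\times\Z_2$}{Z2 x Z2}}

\begin{lemma}\label{lem:kleinsplit}
If $P\cong\Z_2^2$ and $D>\frac{16}7$, then $X$ is split and has no full pair.
\end{lemma}

\begin{proof}
Every pair with $\mu\ge2$ is $s$-doubled for some $s\in P$. So if $uv$ is full, (F4) shows that $\mu_u+\mu_v\le4$ unless $\{\mu_u,\mu_v\}=\{1,4\}$. Some $z$ has $4\mu_u+3\mu_v>16$, and hence $(\mu_u,\mu_v)=(4,1)$. Likewise some $z'$ has $(\mu(uz'),\mu(vz'))=(1,4)$.

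Some fibre $y$ has total multiplicity at least $10$ to $z,u,v,z'$. It must have multiplicities $1$ and $4$ to each of the full pairs $zu$ and $vz'$. It is not full to both $u$ and $v$, so by symmetry $\mu(yu)=1$ and $\mu(yz)=4$. Then the pairs $yu$ and $zv$ violate (F3). Thus no pair is full.

Let $uv$ and $uw$ be heavy, with $\mu(vw)\ge2$. Write $P$ additively. Label the three fibres equivariantly by $P$ so that, between $u$ and $v\cup w$, the non-edges join equal labels. Vertices of $v$ and $w$ are adjacent when the sum of their labels lies in some set $L$ of size $\mu(vw)$. If $0,s\in L$ with $s\ne0$, then the vertices labelled $0$ in $v$ and $w$ form an $s$-doubled triangle with any vertex of $u$ labelled outside $\{0,s\}$. Hence $0\notin L$. For a vertex of a fibre $z$, let $N_u,N_v,N_w\subseteq P$ be the labels of its neighbours in the three fibres.

If $\mu(vw)=3$, then any three distinct labels give a triangle. Some $z$ has $\mu_u+\sigma\ge7$. Then $N_u,N_v,N_w$ have sizes at least $1,2,3$ in some order, so they have distinct representatives, giving a $K_4$. Thus no three fibres are pairwise heavy. For any heavy pair $uv$, some $z$ has $\mu_u+\mu_v\ge5$, so every heavy pair lies in a cherry.

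If $\mu(vw)=2$, then $L=P\setminus\{0,s\}$ for some $s\ne0$. Suppose that $\mu_u\ge2$ and $\sigma\ge5$. Then $N_v$ or $N_w$ has three elements and the other has at least two. So there are at least two distinct sets $\{a,b\}$ with $a\in N_v$, $b\in N_w$, and $a+b\in L$. One of them does not contain $N_u$, which again gives a $K_4$.

It follows that $2\mu_u+\sigma$ is at most $10$ when $uz$ is heavy and at most $8$ otherwise. Its average is at least $4D>9$, so $u\in C$.
\end{proof}

The inequality in the next proposition is already in~\cite[Theorem~1.5]{CKP}. The new part is the conclusion about $\Gamma$.

\begin{proposition}\label{prop:klein}
If $\Gamma$ contains $\Z_2^2$ and $\pi(\Gamma)>\frac47$, then $\pi(\Gamma)\le\frac7{12}$ and $\Gamma/O(\Gamma)\cong\Z_2^2$.
\end{proposition}

\begin{proof}
Take $P\cong\Z_2^2$ and any admissible cover with $D>\frac{16}7$. By Lemmas~\ref{lem:split} and~\ref{lem:kleinsplit}, $\mu$ is at most $2$ within $A$, at most $1$ within $C$, and at most $3$ between them. So $D\le\min\{2+\kappa,3-2\kappa\}\le\frac73$, which proves the inequality.

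Call a pair \emph{saturated} if it attains its bound on $\mu$. Write $\kappa=\frac27+\eta$, so that $0<\eta<\frac1{14}$ and $\rho(A)=\frac57-\eta$. A fibre in $A$ is unsaturated with a set of measure less than $\eta$. For a fibre in $C$, this measure is less than $\frac17-2\eta$. These bounds justify each choice of a fibre below.

A saturated pair $vw$ in $A$ is $s$-doubled for a unique $s\in P$, its \emph{direction}. Suppose that $u,u'\in C$ and that all pairs among $u,u',v,w$ are saturated. Adjacent vertices $x\in u$ and $x'\in u'$ have a common neighbour in $w$. The two neighbours of that vertex in $v$ are exchanged by $s$, and neither is adjacent to both $x$ and $x'$. Therefore
\begin{equation}\label{eq:exchange}
 \text{$s$ exchanges the non-neighbour of $x$ in $v$ with the non-neighbour of $x'$ in $v$.}
\end{equation}

Given saturated pairs $vw,vw'$ in $A$, choose $u\in C$ saturated with $v,w,w'$, and then $u'\in C$ saturated with all four. By~\eqref{eq:exchange}, the two pairs have the same direction. Any two fibres of $A$ have a common saturated neighbour in $A$, so all saturated pairs in $A$ have one direction $s$. The normalizer of $P$ therefore centralizes $s$. Moreover, \eqref{eq:exchange} holds whenever $v\in A$ is saturated with $u$ and $u'$, since a suitable $w$ can be chosen.

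We claim that $P$ is a Sylow subgroup. If not, it has index $2$ in a subgroup $P'$. Take $g_0\in P'\setminus P$ and a vertex $x$ in $C$. The fibres of $x$ and $g_0x$ have a common saturated neighbour in $C$. So for some $g\in Pg_0$, a vertex $x'$ in $C$ is adjacent to both $x$ and $gx$. Since $g^2\in P$, the walk
\[
 x,\ x',\ gx,\ gx',\ g^2x
\]
meets at most four fibres. Choose $v\in A$ saturated with all of them. By~\eqref{eq:exchange}, the non-neighbours in $v$ of these five vertices are $y,sy,y,sy,y$ for some $y$. The last is also $g^2y$, so $g^2=1$. Now $x$, $x'$, and any vertex of $v\setminus\{y,sy\}$ form a triangle of $g$-doubled edges. This contradiction proves the claim.

The group of automorphisms induced on $P$ by its normalizer now has odd order and fixes $s$, so it is trivial. Burnside's theorem states that a Sylow subgroup that is central in its normalizer has a normal complement. Hence $\Gamma/O(\Gamma)\cong P$.
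\end{proof}

\begin{lemma}\label{lem:kleinlower}
$\pi(\Z_2^2)\ge\frac7{12}$.
\end{lemma}

\begin{proof}
Fix $s\ne0$ in $\Z_2^2$. On $\Z_2^2\times\{1,2,3\}$, join $(a,i)$ and $(b,j)$ when
\begin{itemize}
\item $i,j\in\{1,2\}$ and $a+b\notin\{0,s\}$; or
\item $i=j=3$ and $a+b=s$; or
\item exactly one of $i,j$ is $3$ and $a\ne b$.
\end{itemize}
This graph is $7$-regular on $12$ vertices, and we check that it is admissible. The first two layers induce a bipartite graph whose sides correspond to the cosets of $\{0,s\}$. The third induces a matching, and the common neighbours of a matching edge lie on one side. So there is no $K_4$.

Matching edges are not doubled, and edges in the first two layers are doubled only for $s$. A forbidden triangle would thus be $s$-doubled, with one vertex on each side and a vertex $(c,3)$. But no edge from $(c,3)$ to the side corresponding to $c+\{0,s\}$ is $s$-doubled.
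\end{proof}

\subsection{The subgroup \texorpdfstring{$\Z_4$}{Z4}}

Let $P\cong\Z_4$, with involution $s$. Here ``doubled'' means $s$-doubled. A pair with $\mu=2$ that is not doubled spans an $8$-cycle, on which $s$ acts antipodally. The only independent sets of size four in this cycle are the two fibres, so we have a further rule.
\begin{enumerate}
\item[(F5)] If $vw$ is not doubled and all pairs among $v,w,z$ have $\mu\ge2$, then $v,w,z$ span a triangle.
\end{enumerate}

\begin{lemma}\label{lem:cyclicsplit}
If $P\cong\Z_4$ and $D>\frac{40}{17}$, then $X$ is split and no cherry has a doubled base.
\end{lemma}

\begin{proof}
As $D>\frac73$, for any three fibres there is a fibre with total multiplicity at least $8$ to them.

\emph{Step 1: no three fibres are pairwise heavy.}
Suppose that $u,v,w$ are. Take $z$ with $\mu_u+\mu_v+\mu_w\ge8$, where $\mu_u$ is the largest term. Then $\mu_u\ge3$ and, using (F4) if $\mu_u=4$, we have $\mu_v,\mu_w\ge2$. By (F1), $v,w,z$ span a triangle, and $u$ violates (F2).

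In Steps 2--4, fix a cherry with apex $u$ and base $vw$.

\emph{Step 2: $vw$ is not doubled.}
Suppose that it is. Then $\mu(uv)=\mu(uw)=3$ by (F4). Take $z$ with $\mu_u+\sigma\ge8$. If $z$ is full to one of $u,v,w$, then by (F4) its pairs with the other two are not doubled, and so have $\mu=2$. Those two fibres and $z$ span a triangle by (F5), and the remaining fibre violates (F2).

So $(\mu_u,\mu_v,\mu_w)=(2,3,3)$ by Step~1. Fix $x\in u$. Its non-neighbour in $w$ has two non-neighbours in $v$, and one of these, say $y$, is adjacent to $x$. Both neighbours of $y$ in $w$ are then adjacent to $x$. The vertices $x,y$ have a common neighbour in $z$, and it is adjacent to one of those two vertices. This gives a $K_4$.

\emph{Step 3: if $\mu_u=1$, $\mu_u=2$, or $\mu_u\ge3$, then $\sigma\le6$, $\sigma\le4$, or $\sigma\le3$, respectively.}
The first bound is (F3). If $\mu_u\ge3$, then $\mu_v,\mu_w\le2$ by Step~1, and they are not both $2$ by (F5) and (F2).

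Suppose that $\mu_u=2$ and $\sigma\ge5$. Let $y\in z$ have neighbours $x,gx$ in $u$, where $g\in P$. Choose $a\in v$ and $b\in w$ so that $x$ is adjacent to all other vertices of $v\cup w$. The neighbours of $y$ span at least two edges of the $8$-cycle on $v\cup w$. As there is no $K_4$, each such edge meets both $\{a,b\}$ and $\{ga,gb\}$. So these edges are exactly $\{a,gb\}$ and $\{ga,b\}$. Then $a$ is adjacent to $gb$ and $g^{-1}b$, and Step~2 forces $g=s$. The two edges are antipodal, so a fifth neighbour of $y$ on the cycle creates a third edge, a contradiction.

\emph{Step 4: $u\in C$.}
Choose $u'$ with total multiplicity at least $8$ to $u,v,w$. By Step~3, it is full to $v$ and $w$. If $\mu_{u'}\ge1$, then $v,w,z$ span no triangle, by (F2). By (F1) and (F5), we then have $\sigma\le3$ or $\{\mu_v,\mu_w\}=\{0,4\}$.

We exclude the second possibility. Suppose that a fibre $y$ is adjacent to $u'$ and full to $v$, say. We claim that every $z$ satisfies
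\[
 2\mu_{u'}+2\mu_v+\mu_w+\mu_y\le14.
\]
By (F4), $z$ has total multiplicity at most $6$ to each of the full pairs $u'v$, $u'w$, and $vy$. This proves the claim if $\mu_{u'}=0$ or $\mu_v=0$. Otherwise $\mu_v+\mu_w\le4$ as above. Also $u',y,z$ span no triangle by (F2), so $\mu_{u'}+\mu_y\le4$ by (F1). The claim follows, and it contradicts $6D>14$.

Thus $\mu_{u'}\ge1$ implies $\sigma\le3$. Together with Step~3, this shows that $8\mu_u+\mu_{u'}+4\sigma$ is at most $48$ when $uz$ is heavy and at most $32$ otherwise. Its average is at least $17D>40$, so $u\in C$.

\emph{Step 5: every heavy pair $uv$ has an end in $C$.}
By Step~4, we may assume that $uv$ lies in no cherry. Then $\mu_u+\mu_v\le4$ unless $(\mu_u,\mu_v)$ is $(4,1)$ or $(1,4)$. The fibres of these two types have total measure $\theta\ge2D-4>\frac23$. If only one type occurs, we are done. Otherwise, $\mu\le2$ between fibres of the same type by Step~1, and $\mu\le1$ between fibres of different types by (F3). Adding the average multiplicities of one fibre of each type gives $2D\le3\theta+8(1-\theta)<\frac{14}3$, a contradiction.
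\end{proof}

\begin{proposition}\label{prop:reduction}
If $\Gamma=\Z_{2^a}$ with $a\ge2$, or $\Gamma=\Quat$, then $\pi(\Gamma)=1/(2-\tau(\Gamma))$.
\end{proposition}

\begin{proof}
The lower bound is Lemma~\ref{lem:basic}(iii), and it exceeds $\frac{10}{17}$ by Proposition~\ref{prop:tau}. Take an admissible cover with $\delta=\delta(X)>\frac{10}{17}>\frac7{12}$, and a normal subgroup $P\cong\Z_4$. Lemmas~\ref{lem:split} and~\ref{lem:cyclicsplit} apply, and $A$ and $C$ are $\Gamma$-invariant. By Lemma~\ref{lem:basic}(iv), it suffices to show that $X[A]$ is thin and $C$ is independent.

A vertex in $A$ has neighbours in $C$ of measure at least $\delta-\frac{1-\kappa}2>\frac1{12}+\frac\kappa2>\frac23\kappa$. Any three vertices in $A$ therefore have a common neighbour, so $X[A]$ has no triangle.

For a fibre $v\in A$, let $d_v$ be the measure of the fibres in $A$ that form a doubled pair with it. Suppose that $vw$ is a doubled pair in $A$. No fibre is heavy to both $v$ and $w$, so $\sigma\le6$ on $C$. If $z\in A$ and $\sigma\ge3$, then each of $zv,zw$ with $\mu=2$ is doubled, since otherwise $v,w,z$ would span a triangle. Hence $2D\le6\kappa+2(1-\kappa)+d_v+d_w$, and so
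\begin{equation}\label{eq:doubled}
 d_v+d_w>\tfrac83-4\kappa\qquad\text{for every doubled pair $vw$ in $A$.}
\end{equation}
Let $H$ be the set of heavy neighbours of a fibre in $C$. It contains no doubled pair, and $\rho(A\setminus H)<\frac12-\kappa$. By~\eqref{eq:doubled}, one of $d_v,d_w$ exceeds $\frac12-\kappa$, so some doubled pair in $A$ has an end in $H$. For that pair, the left side of~\eqref{eq:doubled} is less than $(\frac12-\kappa)+(1-\kappa)$, a contradiction. As $s$ is the only involution of $\Gamma$, the graph $X[A]$ is thin.

Since $\tau(\Z_4)=\frac38$, we have $\delta\le\frac38(1-\kappa)+\kappa$, and so $\kappa>\frac13$. Suppose that two vertices in $C$ are adjacent. Their common neighbourhood $J$ in $A$ is independent, and
\[
 \rho(J)\ge2\left(\delta-\frac\kappa4\right)-(1-\kappa)>\frac16+\frac\kappa2>\frac{1-\kappa}2.
\]
So there is a vertex in $J\cap sJ$. Its neighbours in $A$ avoid $J\cup sJ$ and include at most one vertex from each orbit of $s$. Therefore $\delta\le\kappa+\frac12(1-\kappa-\rho(J))<\frac5{12}+\frac\kappa4<\frac7{12}$, a contradiction.
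\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cyclic} and~\ref{thm:noncyclic}}

If $\Gamma/O(\Gamma)$ is a $2$-group, it is isomorphic to a Sylow subgroup of $\Gamma$. Lemma~\ref{lem:basic}(ii) then gives $\pi(\Gamma)=\pi(\Gamma/O(\Gamma))$.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
By Burnside's theorem, a cyclic Sylow $2$-subgroup has a normal complement. So we may assume that $\Gamma=\Z_{2^a}$. For $a\le1$, Tur\'an's theorem and Theorem~\ref{thm:main} give $\pi(\Gamma)=\frac23$. For $a\ge2$, apply Propositions~\ref{prop:tau} and~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncyclic}]
Propositions~\ref{prop:tau} and~\ref{prop:reduction} give $\pi(\Quat)=\frac{16}{27}$. Proposition~\ref{prop:klein} and Lemma~\ref{lem:kleinlower} give $\pi(\Z_2^2)=\frac7{12}$. Every noncyclic $2$-group contains one of these two groups, so (i) and (ii) follow. The upper bound in (iii) is Proposition~\ref{prop:klein}.

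For equality, let $H$ have index $2$ and cyclic Sylow $2$-subgroups. Then $H/O(H)\cong\Z_{2^a}$ with $a\ge1$. Let $L\subseteq H$ be the preimage of $\{0,\dots,2^{a-1}-1\}$, and let $g\notin H$. The set $Lg$ is separated and product-free, and has size $m/4$. Lemmas~\ref{lem:separated} and~\ref{lem:basic}(iii) give $\pi(\Gamma)\ge\frac47$.
\end{proof}

\section{Groups of large \texorpdfstring{$2$}{2}-rank: Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

We use the corners theorem for $\Z_2^k$ (see~\cite{LM,Shkredov}): a subset of $\Z_2^k\times\Z_2^k$ containing no triple $(a,b),(a+s,b),(a,b+s)$ with $s\ne0$ has size $o(4^k)$.

The nonempty separated subsets of $\Z_2^k$ are the singletons, so $\tau(\Z_2^k)=2^{-k}$ by Lemma~\ref{lem:separated}. Theorem~\ref{thm:rank} is therefore a special case of the following.

\begin{theorem}
There is a constant $k_0$ such that $\pi(\Gamma)=1/(2-\tau(\Gamma))$ for every finite group $\Gamma$ that contains $\Z_2^{k_0}$.
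\end{theorem}

\begin{proof}
Let $\Z_2^k\cong E\le\Gamma$, so that $\beta=\beta(\Gamma)\le2^{-k}$. By Lemma~\ref{lem:basic}, it suffices to bound $\delta=\delta(X)$ for admissible $X$ with $\delta>\frac12$. Below, $o(1)$ tends to zero as $k\to\infty$, uniformly in $\Gamma$ and $X$.

Fix vertices $x,y,z$, and consider the pairs $(a,b)\in E^2$ for which $ax,by,z$ is a triangle. A corner with difference $s$ among them would give an $s$-doubled triangle. Averaging over $x$ and $y$ shows that every neighbourhood $N(z)$ spans $o(|V(X)|^2)$ edges.

Let $B_0$ be one neighbourhood and $A_0$ its complement. Summing degrees over $B_0$ shows that both sets have measure $\frac12+o(1)$, and that all but an $o(1)$ fraction of the pairs between them are edges. Every neighbourhood spans few edges and has measure above $\frac12$, so it differs from $B_0$ or from $A_0$ by a set of measure $o(1)$. Let $A$ and $B$ be the classes of vertices of these two kinds, respectively. They differ from $A_0$ and $B_0$ by sets of measure $o(1)$, and every automorphism preserves or exchanges them.

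Any four vertices in one class have a common neighbour. So neither class contains a triangle, or an $s$-doubled edge for an involution $s$ that preserves the classes. If one class is independent, then the other is not, as $\delta>\frac12$. Both classes are then invariant, and Lemma~\ref{lem:basic}(iv) gives the desired bound.

Suppose that both classes contain edges. For $x\in A$ and any $y$, the set $\{g:gy\in N(x)\cap A\}$ is separated, and likewise for $B$. So every vertex has neighbours of measure at most $\beta$ in its own class. Hence each class has measure less than $\frac12+\beta$, and each vertex has non-neighbours of measure less than $2\beta$ in the opposite class.

Fix an edge in one class. Since $X$ has no $K_4$, every edge in the other class meets the set of non-neighbours of its ends there, which has measure less than $4\beta$. Thus each class spans at most $4\beta^2|V(X)|^2$ edges. For $k\ge7$, Lemma~\ref{lem:separated} now gives
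\[
 \delta\le\frac12+16\beta^2\le\frac12+\frac\beta8\le\frac12+\frac{\tau(\Gamma)}4\le\frac1{2-\tau(\Gamma)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKP} A.~Bernshteyn, A.~Kostochka, and S.~Pron. On DP-coloring of graphs and multigraphs. arXiv:1609.00763, 2016.
\bibitem{CKP} R.~Campbell, D.~Kim, and J.~van der Pol. Tur\'an's theorem for Dowling geometries. arXiv:2508.20843, 2025.
\bibitem{CDFP} R.~Chen, M.~DeVos, D.~Funk, and I.~Pivotto. Graphical representations of graphic frame matroids. \emph{Graphs Combin.} 31 (2015), 2075--2086.
\bibitem{JLPT} F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi. Group connectivity of graphs: a nonhomogeneous analogue of nowhere-zero flow properties. \emph{J. Combin. Theory Ser. B} 56 (1992), 165--182.
\bibitem{Kneser} M.~Kneser. Absch\"atzung der asymptotischen Dichte von Summenmengen. \emph{Math. Z.} 58 (1953), 459--484.
\bibitem{LM} M.~T. Lacey and W.~McClain. On an argument of Shkredov on two-dimensional corners. arXiv:math/0510491, 2005.
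\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965), 533--540.
\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.
\bibitem{Shkredov} I.~D. Shkredov. On a two-dimensional analog of Szemer\'edi's theorem in Abelian groups. arXiv:0705.0451, 2007.
\bibitem{Turan} P.~Tur\'an. Eine Extremalaufgabe aus der Graphentheorie. \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.
\end{thebibliography}

\end{document}
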